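\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rmk}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\numberwithin{equation}{section}

\begin{document}
\title{Spreading for KPP bulk-surface systems in a cylinder:\\ a short proof by exponential moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Bogosel, Giletti and Tellini on KPP bulk-surface systems in a cylinder with general section. It states that solutions either die out or spread at the speed $\min_{\alpha>0}-\Lambda(\alpha)/\alpha$, where $\Lambda(\alpha)$ is a principal eigenvalue on the section.

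The lower bound on the speed is obtained without constructing a subsolution. The exponential moments of the solution grow at a rate which is a convex function of the exponent, and a slower propagation would force this function to jump. We need no complex exponents, no truncated eigenvalue problems and no abstract theory of monotone semiflows.
\end{abstract}

\section{Introduction}

The subject of this note is the large time behaviour of the reaction-diffusion system
\begin{equation}\label{eq:system}
\left\{
\begin{array}{ll}
\partial_t v = d\Delta v+f(y,v), & \quad t>0,\ (x,y)\in\R\times\omega,\\[3pt]
d\,\partial_n v=\kappa(y)(\mu u-\nu v), & \quad t>0,\ (x,y)\in\R\times\partial\omega,\\[3pt]
\partial_t u = D\Delta u+g(y,u)+\kappa(y)(\nu v-\mu u), & \quad t>0,\ (x,y)\in\R\times\partial\omega.
\end{array}
\right.
\end{equation}
The section $\omega\subset\R^N$, $N\geq1$, is a smooth, bounded and connected open set with outer normal $n$. In the last line, $\Delta$ is the Laplace-Beltrami operator of $\R\times\partial\omega$. The constants $d,D,\mu,\nu$ are positive. For some $0<r<1$, the function $\kappa\geq0$ belongs to $C^{1,r}(\partial\omega)$, and it is nontrivial on each connected component of $\partial\omega$ (see Remark~\ref{rmk:kappa}). The reaction terms $f$ and $g$ are locally $C^{1,r}$ on $\overline\omega\times[0,+\infty)$ and $\partial\omega\times[0,+\infty)$ respectively, and they are of KPP type:
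\begin{equation}\label{eq:KPP}
\begin{array}{c}
f(\cdot,0)\equiv0,\quad g(\cdot,0)\equiv0,\quad f(\cdot,s)\leq0\ \text{ and }\ g(\cdot,s)\leq0\ \text{ for all } s\geq M,\\[4pt]
s\mapsto f(y,s)/s \text{ is decreasing for } y\in\omega,\quad s\mapsto g(y,s)/s\text{ is nonincreasing for } y\in\partial\omega,
\end{array}
\end{equation}
for some $M>0$. Initial data will always be continuous, bounded and nonnegative.

One may think of $v$ and $u$ as the densities of a population inside the cylinder and on its wall. The coupling goes back to the road-field model of H.~Berestycki, J.-M.~Roquejoffre and L.~Rossi~\cite{BRR}, and strips and circular cylinders with constant coefficients were treated in~\cite{T16,RTV}. In the above generality, \eqref{eq:system} was studied by B.~Bogosel, T.~Giletti and A.~Tellini~\cite{BGT}. Their analysis rests on \cite[Theorem~2.3]{BGT}, according to which a family of principal eigenvalues $\Lambda(\alpha)$ decides between extinction and invasion and determines the invasion speed $c^*$. Our aim is to give a complete and elementary proof of that theorem.

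Comparison with exponential solutions of the linearized system shows at once that the speed is at most $c^*$. The difficulty is the opposite bound. For this, \cite{BGT} refers to the method of T.~Giletti, L.~Monsaingeon and M.~Zhou~\cite{GMZ}. There, one continues the eigenvalue and the eigenfunction to complex $\alpha$, finds a nonreal root of the dispersion relation for speeds slightly below $c^*$, cuts a compactly supported subsolution out of the corresponding oscillating solution, and applies a comparison principle for truncated pairs. Another route is the abstract theory of monotone semiflows~\cite{W82,LZ}, which M.~Zhang~\cite{Z} applied to a road-field system in a strip; the lower bound is then contained in the abstract theorems. For scalar equations one can also use large deviations~\cite{GF}, eigenvalues of large domains in a moving frame~\cite{BHN} or, for nonlocal dispersal, subsolutions made of three real exponentials~\cite{XLR}.

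We look instead at the exponential growth rate in time, $\Gamma(\alpha)$, of the mass of the nonlinear solution weighted by $e^{\alpha x}$. By H\"older's inequality $\Gamma$ is convex. It is nonpositive at $\alpha=0$ because of saturation, and it grows quadratically because of diffusion. Suppose that the solution stays small ahead of $x=ct$, with $c<c^*$. Then a moment which grows faster than $e^{c\alpha t}$ hardly feels the nonlinearity, so its rate is close to the linear one, $-\Lambda(\alpha)$. Thus $\Gamma$ would have to jump across the gap between $c\alpha$ and $-\Lambda(\alpha)$, which is impossible. This argument uses one positive eigenfunction for each real $\alpha$, and no information on how it depends on $\alpha$.

Several ingredients come from earlier work. The closest is that of J.~Berestycki, \'E.~Brunet and B.~Derrida~\cite{BBD}, who used the scalar version of our identity~\eqref{eq:moment} to compute asymptotic expansions of the position of Fisher-KPP fronts. Reasoning at a threshold exponent is in the spirit of the Laplace transform arguments for travelling waves of O.~Diekmann and H.~G.~Kaper~\cite{DK}. Proving a weak spreading property first, with a constant independent of the solution, is a strategy from persistence theory, used for spreading speeds in~\cite{DGM}. Iterating a one-step inequality is classical~\cite{W82}, and combining steps to the right and to the left is the forward-backward method of~\cite{XLR}. The Liouville argument is the usual one for KPP problems~\cite{BHR,GMZ}. What we have not found elsewhere is the derivation of the lower bound from the continuity of $\Gamma$.

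\begin{rmk}\label{rmk:kappa}
In \cite{BGT} the function $\kappa$ is only asked not to vanish identically, which is our hypothesis when $\partial\omega$ is connected. Otherwise our hypothesis is implicit there, and it cannot be dropped. Indeed, if $\kappa\equiv0$ on a component $S$ of $\partial\omega$, the equation on $\R\times S$ decouples. There is then no simple eigenvalue with a positive eigenfunction, and a solution which initially vanishes on $\R\times S$ does so forever, so it cannot approach a positive steady state.
\end{rmk}

\paragraph{Plan of the paper and summary of the argument.} Section~\ref{sec:prelim} states the spreading theorem and proves the routine facts that any approach needs: the maximum principle, well-posedness, the existence of $\Lambda(\alpha)$ and the upper bound. Section~\ref{sec:lower} contains the new argument. We show that the solution exceeds a fixed level somewhere ahead of $x=ct$, and deduce by iteration that it stays away from zero in the whole invaded region. In Section~\ref{sec:conv}, a single Liouville lemma yields the steady state, the convergence to it, and extinction. No result of~\cite{BGT} or~\cite{GMZ} is used.

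\section{Preliminaries: statement of the spreading theorem}\label{sec:prelim}

It is convenient to write \eqref{eq:system} as one equation. Let $Y$ be the disjoint union of $\partial\omega$ and $\overline\omega$, which is compact. We regard a pair $w=(u,v)$ as one function of $y\in Y$, and products and inequalities are pointwise. Set
\[
a:=(D,d),\qquad P:=(\nu,\mu),\qquad F:=(g,f),\qquad \zeta(y):=\partial_sF(y,0),\qquad a_0:=\min\{D,d\}.
\]
By \eqref{eq:KPP} we can write
\begin{equation}\label{eq:rho}
F(y,s)=\big(\zeta(y)-\rho(y,s)\big)s,\qquad\text{with $\rho\geq0$ continuous and }\rho(\cdot,0)\equiv0 .
\end{equation}
We abbreviate $F(y,w)$ to $F(w)$. The letter $C$ denotes positive constants which may change from line to line.

We call a pair \emph{admissible} if it is $C^1$ in time and $C^2$ in space, up to the boundary, and satisfies the second equation of \eqref{eq:system}. This property is preserved by linear combinations and by multiplication by smooth functions of $(t,x)$. With
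\[
Aw:=\big(D\Delta_yu+\kappa(\nu v-\mu u),\ d\Delta_yv\big),\qquad \cL:=\partial_t-a\,\partial_{xx}-A,
\]
the solutions of \eqref{eq:system} are the admissible pairs such that $\cL w=F(w)$. Note that $P$ is admissible and $AP=0$. For $w=(u,v)$ and $\phi=(\varphi,\psi)$, let
\begin{align*}
\langle w,\phi\rangle&:=\mu\int_{\partial\omega}u\varphi+\nu\int_\omega v\psi,\\
\cE(w,\phi)&:=\mu D\int_{\partial\omega}\nabla_yu\cdot\nabla_y\varphi+\nu d\int_\omega\nabla_yv\cdot\nabla_y\psi+\int_{\partial\omega}\kappa\,(\mu u-\nu v)(\mu\varphi-\nu\psi).
\end{align*}
When $N=1$, integrals on $\partial\omega$ are sums and tangential derivatives are zero. For admissible pairs, Green's formula gives
\begin{equation}\label{eq:green}
\langle Aw,\phi\rangle=-\cE(w,\phi)=\langle w,A\phi\rangle .
\end{equation}

The next two propositions are standard, and we prove them in Section~\ref{sec:classical}.

\begin{prop}\label{prop:cauchy}
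Let $K>0$ satisfy $KP\geq M$. Every initial datum $0\leq w_0\leq KP$ generates a unique bounded solution $w$ of \eqref{eq:system}, continuous up to $t=0$, and $0\leq w\leq KP$. Ordered data give ordered solutions, and $w>0$ for $t>0$ if $w_0\not\equiv0$. For each $\tau>0$, the $C^{1+r/2,\,2+r}$ norm of $w$ on $\{t\geq\tau\}$ is bounded in terms of $\tau$ and $K$.
\end{prop}

\begin{prop}\label{prop:eigen}
For every $\alpha\in\R$ there is exactly one number $\Lambda(\alpha)$ for which the problem
\begin{equation}\label{eq:eigen}
-\big(A+a\alpha^2+\zeta\big)\Phi_\alpha=\Lambda(\alpha)\Phi_\alpha
\end{equation}
has an admissible solution $\Phi_\alpha(y)>0$. The function $\gamma:=-\Lambda$ is continuous and even, and
\begin{equation}\label{eq:gamma}
\gamma(\alpha)\geq\gamma(0)+a_0\alpha^2 .
\end{equation}
\end{prop}

Problem \eqref{eq:eigen} is the eigenvalue problem (2.1) of~\cite{BGT}. If $\Lambda(0)<0$, then by \eqref{eq:gamma} the ratio $\gamma(\alpha)/\alpha$ is positive for $\alpha>0$ and tends to $+\infty$ as $\alpha\to0^+$ and as $\alpha\to+\infty$. We may therefore define
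\[
c^*:=\min_{\alpha>0}\frac{-\Lambda(\alpha)}{\alpha}>0 .
\]
We can now state the result to be proved, which is \cite[Theorem~2.3]{BGT}.

\begin{theo}\label{th:main}
Let $w=(u,v)$ be the solution of \eqref{eq:system} with a nontrivial, compactly supported initial datum.
\begin{enumerate}[label=(\roman*)]
\item If $\Lambda(0)<0$, then \eqref{eq:system} has a unique bounded positive steady state $W^*=(U^*,V^*)$. It depends only on $y$, and
\begin{align}
&\lim_{t\to+\infty}\ \sup_{|x|\leq ct,\ y\in Y}|w(t,x,y)-W^*(y)|=0&&\text{for all }0<c<c^*,\label{eq:inner}\\
&\lim_{t\to+\infty}\ \sup_{|x|\geq ct,\ y\in Y}w(t,x,y)=0&&\text{for all }c>c^*.\label{eq:outer}
\end{align}
\item If $\Lambda(0)\geq0$, then $w(t,\cdot)\to0$ uniformly in $\R\times Y$ as $t\to+\infty$.
\end{enumerate}
\end{theo}

\subsection{Some classical facts}\label{sec:classical}

We quote only textbook results on a single linear equation $\partial_tz-k\Delta z=h$, with $k>0$, posed either on $\R\times\partial\omega$, or in $\R\times\omega$ with the condition $d\,\partial_nz+\kappa\nu z=\tilde h$. Bounded continuous data give a unique bounded mild solution, which depends monotonically on them. The $L^p$ estimates bound the $C^{(1+r)/2,\,1+r}$ norm of $z$ on smaller cylinders by the sup norms of $z$ and $h$ and the $C^{(1+r)/2,\,1+r}$ norm of $\tilde h$. If we add the $C^{r/2,\,r}$ norm of $h$, the Schauder estimates bound the $C^{1+r/2,\,2+r}$ norm of $z$; see \cite[Chapter~IV]{LSU}. We also use the elliptic versions of these estimates, and the scalar strong maximum principle and Hopf lemma~\cite[Chapter~3]{PW}.

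\begin{lem}\label{lem:mp}
Let $z$ be admissible and satisfy $\cL z\geq-C|z|$ for $t_0<t\leq t_1$.
\begin{enumerate}[label=(\roman*)]
\item If $z\geq0$ and $z$ vanishes at some point at time $t_1$, then $z\equiv0$.
\item If $z$ is bounded from below, continuous up to $t_0$ and nonnegative at time $t_0$, then $z\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $z=(p,q)$, so that
\begin{equation}\label{eq:pq}
\partial_tq-d\Delta q+Cq\geq0,\qquad \partial_tp-D\Delta p+(C+\kappa\mu)p\geq\kappa\nu q\geq0 .
\end{equation}
Suppose first that $q$ vanishes somewhere at time $t_1$. If this happens on the boundary, then $d\,\partial_nq=\kappa\mu p\geq0$ at that point. Hence $q\equiv0$, by the strong maximum principle or by the Hopf lemma. The boundary condition then gives $\kappa p\equiv0$. So $p$ has a zero at time $t_1$ on every component of $\R\times\partial\omega$, and $p\equiv0$ by \eqref{eq:pq}. Suppose now that $p$ vanishes somewhere at time $t_1$. Then \eqref{eq:pq} gives $p\equiv0$, and next $\kappa q\equiv0$, on the corresponding component. This brings us back to the first case.

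(ii) The function $h:=e^{(C+D+d)t}\cosh(x)P$ satisfies $\cL h\geq Ch$. Hence, for $\sigma>0$, the function $z_\sigma:=z+\sigma h$ satisfies $\cL z_\sigma\geq-C|z_\sigma|$. It is positive at time $t_0$ and for large $|x|$. By (i) it cannot vanish at a first time, so $z_\sigma>0$. Let $\sigma\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cauchy}]
Make $F$ globally Lipschitz by freezing it outside the range $0\leq s\leq KP$. Given a bounded continuous pair $(\tilde u,\tilde v)$ on a time interval $[0,\tau]$, solve successively, with initial datum $w_0$,
\[
\partial_tu-D\Delta u=g(y,\tilde u)+\kappa(\nu\tilde v-\mu\tilde u)\qquad\text{and}\qquad
\partial_tv-d\Delta v=f(y,\tilde v),\quad d\,\partial_nv+\kappa\nu v=\kappa\mu u .
\]
If two inputs differ by $\ell$ in the sup norm, scalar comparison shows that the outputs $u$ differ by at most $C\tau\ell$, and the outputs $v$ by at most $(\mu/\nu+1)C\tau\ell$. So the map is a contraction for a small $\tau$ independent of $w_0$, and we obtain a global solution. The $L^p$ estimates, applied first to $u$ and then to $v$, followed by the Schauder estimates, give the stated regularity in terms of the sup norm.

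Since $F(0)=0$ and $\cL(KP)=0\geq F(KP)$, Lemma~\ref{lem:mp}(ii) gives $0\leq w\leq KP$, so the modification of $F$ plays no role. Applied to the difference of two solutions, it gives comparison and uniqueness. Positivity follows from Lemma~\ref{lem:mp}(i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eigen}]
As in \cite{BDR,BGT}, we consider the Rayleigh formula
\[
\gamma(\alpha):=\max\Big\{\big\langle(a\alpha^2+\zeta)\phi,\phi\big\rangle-\cE(\phi,\phi)\ :\ \phi\in H^1(\partial\omega)\times H^1(\omega),\ \langle\phi,\phi\rangle=1\Big\}.
\]
The maximum is attained, by Rellich's theorem. Since $\cE(|\phi|,|\phi|)\leq\cE(\phi,\phi)$, there is a maximizer $\Phi_\alpha\geq0$. By elliptic regularity it is of class $C^{2,r}$ and admissible, and it solves \eqref{eq:eigen} with $\Lambda=-\gamma$. It is positive by Lemma~\ref{lem:mp}(i). Two positive functions cannot be orthogonal, so by \eqref{eq:green} no other eigenvalue has a positive eigenfunction. Finally, $\gamma$ is a maximum of even convex functions, hence it is even and continuous, and the choice $\phi=\Phi_0$ gives \eqref{eq:gamma}.
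\end{proof}

\begin{cor}\label{cor:upper}
If $w_0$ is compactly supported, then for every $\beta>0$ there is $C_\beta$ such that
\begin{equation}\label{eq:upper}
w(t,x,y)\leq C_\beta\,e^{\gamma(\beta)t-\beta|x|}.
\end{equation}
\end{cor}

\begin{proof}
The functions $z_\pm:=Ce^{\gamma(\beta)t\pm\beta x}\Phi_\beta$ solve $\cL z_\pm=\zeta z_\pm$, and they lie above $w_0$ at $t=0$ if $C$ is large. Since $\cL w\leq\zeta w$ by \eqref{eq:rho}, Lemma~\ref{lem:mp}(ii) applies to $z_\pm-w$.
\end{proof}

\section{Lower bound for the speed of propagation}\label{sec:lower}

Throughout this section we assume that $\Lambda(0)<0$ and we fix $0<c<c^*$. We first show that the solution gets ahead of the line $x=ct$ at least once.

\begin{prop}\label{prop:weak}
There is $\eps>0$, independent of the initial datum, such that every solution with a nontrivial, compactly supported datum exceeds $\eps$ at some point $(T,X,y)$ with $T\geq1$ and $X\geq cT$.
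\end{prop}

Because $\eps$ does not depend on the datum, a small enough bump will reproduce itself farther away. Repeating this gives the lower bound that we need.

\begin{prop}\label{prop:strong}
For every solution $w$ with a nontrivial datum, there are $\sigma,t_0>0$ such that
\[
w(t,x,y)\geq\sigma\qquad\text{for all } t\geq t_0,\ |x|\leq c(t-t_0),\ y\in Y .
\]
\end{prop}

\subsection{Exponential moments: proof of Proposition~\ref{prop:weak}}

Define $\delta>0$ by $3\delta=(1-c/c^*)\gamma(0)$. For $\alpha>0$ we have $\gamma(\alpha)\geq c^*\alpha$ and $\gamma(\alpha)\geq\gamma(0)$, so
\begin{equation}\label{eq:gap}
\gamma(\alpha)-c\alpha\geq(1-c/c^*)\gamma(\alpha)\geq3\delta .
\end{equation}
Choose $\eps>0$ such that $\rho\leq\delta$ on $Y\times[0,\eps]$. Let $w$ be a solution with a nontrivial, compactly supported datum.

\medskip\noindent\emph{Step 1. The moment identity.} For $\alpha\in\R$ and a positive admissible function $\phi(y)$, set
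\[
I_\alpha[\phi](t):=\int_\R e^{\alpha x}\,\langle w(t,x,\cdot),\phi\rangle\,dx .
\]
This quantity is positive, and it is finite by \eqref{eq:upper} with $\beta=|\alpha|+1$. Testing the equation against $e^{\alpha x}\phi$ and using \eqref{eq:rho} and \eqref{eq:green}, we get, for $t>0$,
\begin{equation}\label{eq:moment}
\frac{d}{dt}I_\alpha[\phi]=\int_\R e^{\alpha x}\,\big\langle w,\ \big(A+a\alpha^2+\zeta-\rho(y,w)\big)\phi\big\rangle\,dx .
\end{equation}
To justify this, insert a smooth cutoff $\chi(x/R)$, move all space derivatives onto the test function, integrate in time, and let $R\to+\infty$ using \eqref{eq:upper}.

\medskip\noindent\emph{Step 2. The growth rate of the moments.} Define
\[
\Gamma(\alpha):=\limsup_{t\to+\infty}\frac1t\log I_\alpha[\phi](t).
\]
It does not depend on $\phi$, because any two positive continuous functions on $Y$ are comparable. It has the following properties.
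\begin{enumerate}[label=(\alph*)]
\item \emph{$\Gamma(\alpha)\geq a_0\alpha^2-C$, with $C$ independent of $\alpha$.} Indeed, $AP=0$ and $\zeta-\rho(y,w)$ is bounded, so \eqref{eq:moment} gives $\frac{d}{dt}I_\alpha[P]\geq(a_0\alpha^2-C)I_\alpha[P]$.
\item \emph{$\Gamma$ is continuous on $\R$.} Indeed, it is finite by (a) and \eqref{eq:upper}. It is also convex, because $\alpha\mapsto\log I_\alpha[P](t)$ is convex by H\"older's inequality and a limsup of convex functions is convex.
\item \emph{$\Gamma(0)\leq0$.} Indeed, $w\leq C\min\{1,e^{\gamma(1)t-|x|}\}$, so that $I_0[P](t)=O(t)$.
\end{enumerate}
By the intermediate value theorem, there exists $\alpha>0$ such that
\[
\Gamma(\alpha)=c\alpha+\delta .
\]
We fix this $\alpha$ and set $m(t):=e^{-c\alpha t}I_\alpha[\Phi_\alpha](t)$. Then
\begin{equation}\label{eq:rate}
\limsup_{t\to+\infty}\frac1t\log m(t)=\delta .
\end{equation}

\noindent\emph{Step 3. Conclusion.} Assume by contradiction that $w\leq\eps$ whenever $t\geq1$ and $x\geq ct$. By \eqref{eq:moment} and \eqref{eq:eigen},
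\[
m'(t)=\big(\gamma(\alpha)-c\alpha\big)m(t)-\int_\R e^{\alpha(x-ct)}\,\big\langle w,\rho(y,w)\Phi_\alpha\big\rangle\,dx .
\]
For $t\geq1$, the part of the integral over $x\geq ct$ is at most $\delta m(t)$, by the choice of $\eps$. The part over $x\leq ct$ is at most a constant $C$, because $w$ is bounded and $\alpha>0$. Hence, by \eqref{eq:gap},
\[
m'\geq2\delta m-C\qquad\text{for }t\geq1 .
\]
This says that $e^{-2\delta t}\big(m(t)-\frac{C}{2\delta}\big)$ is nondecreasing. By \eqref{eq:rate} it tends to $0$, so it is nonpositive. Thus $m$ is bounded, which contradicts \eqref{eq:rate}.\qed

\subsection{Iteration: proof of Proposition~\ref{prop:strong}}

Let $\eps$ be given by Proposition~\ref{prop:weak}, and fix $K$ such that $KP\geq M$ and $w\leq KP$.

\medskip\noindent\emph{Step 1. From a point to an interval.} We claim that there is $\eta>0$ such that, for every solution $0\leq z\leq KP$ defined for $t\geq0$, every $T\geq1$ and every $X\in\R$,
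\begin{equation}\label{eq:harnack}
\max_Yz(T,X,\cdot)\geq\eps\quad\Longrightarrow\quad z(T,\cdot)\geq\eta\ \text{ on }[X-1,X+1]\times Y .
\end{equation}
Otherwise, take counterexamples with $\eta\to0$ and translate $(T,X)$ to $(0,0)$. By the estimates of Proposition~\ref{prop:cauchy}, a subsequence converges to a nonnegative solution for $-1/2\leq t\leq0$. At time $0$ the limit has both a zero and a value at least $\eps$, which contradicts Lemma~\ref{lem:mp}(i).

\medskip\noindent\emph{Step 2. One bump produces two.} Let $b(x):=\eta'\max\{1-|x|,0\}$, where $0<\eta'\leq\eta$ is so small that $b\leq w(1,\cdot)$. Let $z$ be the solution with datum $(b,b)$. It is even in $x$, by uniqueness. By Proposition~\ref{prop:weak} and \eqref{eq:harnack}, there are $T\geq1$ and $X\geq cT$ such that
\[
z(T,x,y)\geq b(x-X),\qquad\text{and by symmetry}\qquad z(T,x,y)\geq b(x+X).
\]
By comparison, translation invariance and induction on $k\geq0$, it follows that
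\begin{equation}\label{eq:iterate}
z(kT+s,x,y)\geq z(s,x-jX,y)\qquad\text{for all } s\geq0\text{ and }j\in\{-k,-k+2,\dots,k\}.
\end{equation}

\noindent\emph{Step 3. Filling the gaps.} Let $\sigma>0$ be the minimum of $z$ on $[T,2T]\times[-X,X]\times Y$. Given $t\geq T$, write $t=kT+s$ with $T\leq s<2T$. If $|x|\leq c(t-T)$, then $|x|\leq(k+1)X$, so $|x-jX|\leq X$ for one of the integers $j$ in \eqref{eq:iterate}. Therefore $z(t,x,y)\geq\sigma$. Since $w(t+1,\cdot)\geq z(t,\cdot)$, the proposition holds with $t_0=T+1$.\qed

\section{Convergence to the steady state and extinction}\label{sec:conv}

We call \emph{entire} a nonnegative admissible function on $\R\times\R\times Y$ whose $C^{1+r/2,\,2+r}$ norm is finite. The following Liouville-type lemma is the only place where we use the strict monotonicity in \eqref{eq:KPP}.

\begin{lem}\label{lem:liouville}
Let $p$ and $q$ be entire, with $\cL p=F(p)$, $\cL q\geq F(q)$ and $\inf q>0$. Then $p\leq q$.
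\end{lem}

\begin{proof}
Suppose that $\theta:=\sup p/q>1$. After translating in $(t,x)$ along a maximizing sequence and passing to the limit, which preserves the hypotheses, we may assume that the supremum is attained at time $0$. By \eqref{eq:KPP}, the function $z:=\theta q-p\geq0$ satisfies
\[
\cL z\geq\theta F(q)-F(p)\geq F(\theta q)-F(p)\geq-Cz,
\]
and the second inequality is strict for $y\in\omega$. But Lemma~\ref{lem:mp}(i) gives $z\equiv0$ for $t\leq0$, so that both ends of this chain vanish. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take any sequences $t_k\to+\infty$ and $x_k\in\R$. By Proposition~\ref{prop:cauchy}, a subsequence of the translates $w(t_k+t,x_k+x,y)$ converges to an entire solution $p$, locally uniformly in $(t,x)$ and uniformly in $y$. It remains to identify $p$.

\medskip\noindent\emph{Proof of (i).} Taking for $\beta$ in \eqref{eq:upper} a point where $\gamma(\beta)=c^*\beta$ gives \eqref{eq:outer}.

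Let now $0<c<c^*$ and $|x_k|\leq ct_k$. Proposition~\ref{prop:strong}, applied with a speed in $(c,c^*)$, shows that $\inf p>0$. By Lemma~\ref{lem:liouville}, there is at most one entire solution with positive infimum. So there is exactly one, which we call $W^*$. It coincides with all its translates in $(t,x)$, hence it is a steady state depending only on $y$. We have shown that every sequence $(t_k,x_k)$ as above has a subsequence along which $w(t_k,x_k,\cdot)\to W^*$ uniformly in $Y$, and this is \eqref{eq:inner}.

Finally, any bounded positive steady state is entire by Proposition~\ref{prop:cauchy} and has positive infimum by Proposition~\ref{prop:strong}. It is therefore equal to $W^*$.

\medskip\noindent\emph{Proof of (ii).} For every $\sigma>0$, the function $q:=\sigma\Phi_0$ satisfies
\[
\cL q=\big(\zeta+\Lambda(0)\big)q\geq\zeta q\geq F(q).
\]
Lemma~\ref{lem:liouville} gives $p\leq\sigma\Phi_0$ for every $\sigma>0$, that is, $p\equiv0$. Since the sequences $t_k$ and $x_k$ were arbitrary, $w(t,\cdot)\to0$ uniformly.
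\end{proof}

\end{document}
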